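\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Hausdorff spectra and exponential growth]{On the Hausdorff spectra of pro-$p$ groups of exponential growth}
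\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated pro-$p$ group whose graded group algebra has growth rate $\lambda>1$. We prove that $G$ has full Hausdorff spectrum, for the lower $p$-series and for the dimension subgroup series, whenever the $n$th component of this algebra has dimension $O(\lambda^n)$. The same holds for finite direct products of such groups. This extends a theorem of de las Heras, Klopsch and Thillaisundaram on products of free pro-$p$ groups, and it covers all non-abelian pro-$p$ right-angled Artin groups.

We then show that the growth condition is best possible. For every function $\varphi$ tending to infinity we construct a group of growth $O(\varphi(n)\lambda^n)$ in which all closed subgroups of infinite index have Hausdorff dimension at most $1-\varepsilon$, for an absolute constant $\varepsilon>0$. It follows that a group with a non-abelian free direct factor need not have full spectrum.
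\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $G$ be a finitely generated pro-$p$ group. We study how the growth of $G$ affects the Hausdorff dimensions of its closed subgroups. Two filtration series are involved, the \emph{lower $p$-series} $\cL$ and the \emph{dimension subgroup series} $\cD$:
\[
\cL\colon\ P_1=G,\quad P_{n+1}=\overline{P_n^{\,p}\,[P_n,G]},
\qquad\qquad
\cD\colon\ D_n=G\cap(1+I^n).
\]
Here $I$ is the augmentation ideal of $\F_p[\![G]\!]$. Note that $P_n\le D_n$. If $G$ is infinite and $\cS\colon S_n$, $n\in\N$, is one of these series, then by \cite{Ab94,BaSh97} a closed subgroup $H$ has \emph{Hausdorff dimension}
\[
\hdim_G^{\cS}(H)=\varliminf_{n\to\infty}\frac{\log|HS_n:S_n|}{\log|G:S_n|}.
\]
The set $\hspec^{\cS}(G)$ of all these numbers is the \emph{Hausdorff spectrum}. It is called \emph{full} if it equals $[0,1]$.

Garaialde Oca\~na, Garrido and Klopsch~\cite{GaGaKl20} proved that non-soluble finite direct products of finitely generated free and Demushkin pro-$p$ groups have full spectrum for~$\cD$. They proposed pro-$p$ right-angled Artin groups as a class to be studied next. For the series~$\cL$, de las Heras, Klopsch and Thillaisundaram~\cite[Thm.~1.1]{HeKlTh25} obtained the full spectrum for non-abelian finite direct products of finitely generated free pro-$p$ groups. Both papers rely on explicit descriptions of the associated Lie algebras. We replace these by a numerical hypothesis, and we show that this hypothesis is optimal.

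The numbers $a_n=a_n(G)=\dim I^n/I^{n+1}$ satisfy $a_{m+n}\le a_ma_n$. Hence the \emph{growth rate} $\lambda=\lambda(G)=\lim a_n^{1/n}$ exists, and $a_n\ge\lambda^n$ for all~$n$. We say that $G$ has \emph{purely exponential growth} if $\lambda>1$ and $a_n=O(\lambda^n)$.

\begin{theorem}\label{thm:full}
Let $G=G_1\times\dots\times G_r$ be a direct product of finitely generated pro-$p$ groups, and suppose that all factors of maximal growth rate have purely exponential growth. Then $\hspec^{\cL}(G)=\hspec^{\cD}(G)=[0,1]$.
\end{theorem}

A free pro-$p$ group of rank $d$ has $a_n=d^n$, so this contains \cite[Thm.~1.1]{HeKlTh25}. It also deals with the class proposed in~\cite{GaGaKl20}.

\begin{corollary}\label{cor:raag}
Every non-abelian pro-$p$ right-angled Artin group on a finite graph has full Hausdorff spectrum for $\cL$ and for~$\cD$.
\end{corollary}

One would like to assume only that $\lambda>1$, or at least to treat all groups with a non-abelian free quotient. Our second theorem shows that neither is possible.

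\begin{theorem}\label{thm:gap}
There is an absolute constant $\varepsilon>0$ with the following property. For every prime $p$ and every function $\varphi\colon\N\to[1,\infty)$ tending to infinity, there is a $3$-generated pro-$p$ group $G$ such that
\begin{enumerate}
\item $\lambda(G)>2$ and $a_n(G)=O(\varphi(n)\lambda(G)^n)$;
\item every closed subgroup of infinite index in $G$ has Hausdorff dimension at most $1-\varepsilon$, for $\cL$ and for~$\cD$.
\end{enumerate}
For both series, the spectra of $G$ and of $G\times F_2$ are disjoint from $(1-\varepsilon,1)$, where $F_2$ is the free pro-$p$ group of rank~$2$.
\end{theorem}

Thus, for a non-decreasing function $\varphi\ge1$, the conditions $\lambda>1$ and $a_n=O(\varphi(n)\lambda^n)$ force a full spectrum \emph{if and only if} $\varphi$ is bounded. We do not optimise~$\varepsilon$. We also leave open whether $\lambda>1$ forces an infinite spectrum, and whether it forces a full spectrum for finitely presented groups.

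For Theorem~\ref{thm:full} we follow the plan of~\cite{KlThZu19,GaGaKl20} and look for a subgroup of dimension~$1$ that is a limit of subgroups of dimension~$0$. We measure subgroups by the weighted index of Ershov and Jaikin-Zapirain~\cite{ErJZ13}. The idea of making a subgroup open by imposing sparse relations also comes from their paper. For Theorem~\ref{thm:gap} this has to be done for all subgroups of large dimension at once. We use random relators whose leading words do not overlap, as in the work of Anick~\cite{An82} and Labute~\cite{La06}.

\medskip

\noindent\textit{Notation.} Subgroups are closed, and generation is meant topologically. We write $\log$ for the logarithm to base $p$ and $\ln$ for the natural logarithm. Dimensions of vector spaces are taken over $\F_p$. A graded space $V$ has Hilbert series $V(t)=\sum_n\dim(V_n)t^n$, and the Hilbert series of a filtered space is that of its associated graded space. When $\lambda>1$ we put $\tau=1/\lambda$. We read $1/\infty$ as~$0$.

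\medskip

\noindent\textit{Organisation.} Section~\ref{sec:hilbert} provides general estimates. Theorem~\ref{thm:full} and Corollary~\ref{cor:raag} are proved in Section~\ref{sec:full}, and Theorem~\ref{thm:gap} in Section~\ref{sec:gap}. The last two sections are independent of each other.

\section{Hilbert series of subgroups and modules}\label{sec:hilbert}

In this section $G$ is any finitely generated pro-$p$ group. Put
\[
\Omega=\F_p[\![G]\!],\qquad A=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad L=\bigoplus_{n\ge1}D_n/D_{n+1},\qquad l_n=\dim L_n.
\]
By the theorems of Jennings, Lazard and Quillen, $L$ is a restricted Lie algebra generated by~$L_1$, and $gD_{n+1}\mapsto g-1+I^{n+1}$ identifies $A$ with its restricted enveloping algebra; see \cite[Ch.~11,~12]{DDMS99} and~\cite{Qu68}. The adjoint action makes $L$ a left $A$-module. Let $L^\circ$ be the ordinary Lie subalgebra generated by~$L_1$. A homogeneous basis of $L^\circ$ and its iterated $p$th powers span~$L$. We have
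\begin{equation}\label{eq:Lcirc}
L^\circ_m\subseteq A_sL_{m-s}\quad(0\le s<m),\qquad \dim L_m/L^\circ_m\le\sum\nolimits_{j\le m/2}l_j .
\end{equation}

For $H\le G$ let $L_H=\bigoplus_n(H\cap D_n)D_{n+1}/D_{n+1}$, and let $A_H$ be the subalgebra of $A$ that it generates. Let $I_H$ be the augmentation ideal of $\Omega_H=\F_p[\![H]\!]$. We filter subspaces of $\Omega$ by intersecting them with the~$I^n$.

Let $H\le U\le G$, and let elements $g_i\in U$ represent a homogeneous basis of $L_U$, ordered by degree. Every element of $U$ is a convergent product $\prod g_i^{e_i}$ with $0\le e_i<p$. Hence the finite products $\prod(g_i-1)^{e_i}$ span a dense subspace of $\Omega_U$. By the Poincar\'e--Birkhoff--Witt theorem, the graded algebra of $\Omega_U$ is therefore $A_U$, and these products form a topological basis for every ordering of the~$g_i$. Letting representatives in $H$ of a basis of $L_H$ come first, we see that $\overline{I_H\Omega_U}$ has associated graded ideal $L_HA_U$. The module $A_U/L_HA_U$ has Hilbert series
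\[
B_{U,H}(t)=\frac{A_U(t)}{A_H(t)}=\prod_{j\ge1}\bigl(1+t^j+\dots+t^{(p-1)j}\bigr)^{\dim(L_U/L_H)_j}.
\]
This is the weighted index of~\cite{ErJZ13}. We abbreviate $c_j(H)=\dim(L/L_H)_j$.

Both theorems depend on the next lemma. It is in the spirit of Macaulay's bounds for Hilbert functions; compare~\cite[Thm.~2.1]{BoSm14}.

\begin{lemma}\label{lem:mono}
Let $H\le U\le G$, and let $Z=A_U/\rr$ for a graded right ideal $\rr\supseteq L_H$. Then $Z(t)/B_{U,H}(t)$ is non-increasing on the set of $t\in(0,1)$ with $B_{U,H}(t)<\infty$.
\end{lemma}

\begin{proof}
Take a homogeneous basis $v_1,v_2,\dots$ of $L_U$ containing a basis of~$L_H$. Order the monomials $v^e=\prod v_i^{e_i}$, $0\le e_i<p$, of each degree first by $\sum e_i$ and then lexicographically by~$e$. Let $\Delta$ consist of those $e$ for which $v^e$ is not the largest monomial of a homogeneous element of~$\rr$. The corresponding monomials form a basis of~$Z$.

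Modulo monomials with at most $\sum e_j$ factors, multiplying $v^e$ by $v_i$ raises $e_i$ by one if $e_i<p-1$, and gives zero otherwise. Hence $\Delta$ is closed under decreasing coordinates. In particular, every $e\in\Delta$ vanishes in the coordinates that belong to~$L_H$.

Choose the other coordinates independently at random, with $e_i=j$ having probability proportional to $t^{j\deg v_i}$. Then $Z(t)/B_{U,H}(t)$ is the probability that $e\in\Delta$. The probability that $e_i\ge j$ is non-decreasing in~$t$. So for $t<t'$ the two random vectors can be coupled in such a way that $e\le e'$ in every coordinate. The claim follows.
\end{proof}

To pass from filtered to graded modules we use the following observation. Let $\Omega_U=J^0\supseteq J^1\supseteq\dots$ be a chain of right ideals with $J^j(\Omega_U\cap I^s)\subseteq J^{j+s}$, where the superscripts of $J$ are indices. For $e\ge0$, the images of $J^{s+e}\cap I^s$ in $I^s/I^{s+1}$, $s\ge0$, form a graded right ideal $\rr_e$ of~$A_U$, and $\rr_e\supseteq\rr_{e+1}$. Filtering $\Omega_U/J^j$ by the images of the $\Omega_U\cap I^s$ gives
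\begin{equation}\label{eq:chain}
\dim\Omega_U/J^j=\sum_{e=1}^j\dim(A_U/\rr_e)_{j-e}.
\end{equation}

\begin{lemma}\label{lem:holder}
Suppose that $\lambda>1$. Let $U\le G$ be generated by a subgroup $H$ and $r\ge1$ elements of $D_n$, and put $\psi(t)=1/A_H(t)-1/A_U(t)$. For $0<s\le\tau$ and $\vartheta>0$,
\[
0\le\psi(s)\le rs^n\qquad\text{and}\qquad\psi(s^{1+\vartheta})\ge r^{-\vartheta}\psi(s)^{1+\vartheta}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $s<\tau$. The filtered module $V=I_U/\overline{I_H\Omega_U}$ satisfies $V(t)=B_{U,H}(t)-1=\psi(t)A_U(t)$. It is generated by $r$ elements of its $n$th filtration term. Hence $V(t)$ is the sum of the Hilbert series of $r$ cyclic subquotients $W=w\Omega_U$, with induced filtrations $W_j$ and with $w\in W_n$.

For one such $W$, put $J^j=\{a\in\Omega_U\mid wa\in W_j\}$ and $q_e(t)=(A_U/\rr_e)(t)/A_U(t)$. Then $0=q_n\le q_{n+1}\le\dots\le1$. By \eqref{eq:chain} and Lemma~\ref{lem:mono}, for $t\le s$,
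\[
\frac{W(t)}{A_U(t)}=\sum_{e>n}(t^{e-1}-t^e)q_e(t)\ge\sum_{e>n}(t^{e-1}-t^e)q_e(s)=\sum_{e\ge n}\bigl(q_{e+1}(s)-q_e(s)\bigr)t^e.
\]
Summing over the subquotients, we obtain numbers $\pi_e\ge0$ with $\sum_{e\ge n}\pi_e\le r$ such that $\psi(t)\ge\sum_{e\ge n}\pi_et^e$ for $t\le s$, with equality at $t=s$. This gives the first assertion, and H\"older's inequality gives the second.
\end{proof}

Finally we compare the two filtration series.

\begin{lemma}\label{lem:transfer}
For $K\le G$ and $n\in\N$,
\[
\log|G:KP_n|\le\sum\nolimits_{j\le n}\log|G:KD_j|+n^2\log|G:D_{\lceil n/2\rceil}|.
\]
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$, and put $m=\lceil n/2\rceil$, $g=\log|G:D_m|$ and $N_j=P_m^{\,p}P_j$ for $m<j\le n$.

For each $i$, represent a basis of $L^\circ_i$ by commutators $c$ of length~$i$. Every element of $D_j$ is a convergent ordered product of the elements $c^{p^k}$ with $ip^k\ge j$, taken with exponents in $\{0,\dots,p-1\}$. Such an element $c^{p^k}$ lies in $N_j$ if $k=0$ or $i+k>m$. At most $mg$ of them remain. Thus $\log|D_jN_j:N_j|\le mg$, and so
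\[
\log|G:KN_j|\le\log|G:KD_j|+mg.
\]

Write the abelian group $M=P_m/P_n$ additively, and let $K'$ be the image of $K\cap P_m$. We have $p^{n-m}M=0$. For $0\le k<n-m$, multiplication by $p^k$ maps $M/(K'+N_{n-k}/P_n)$ onto $(K'+p^kM)/(K'+p^{k+1}M)$. Therefore
\[
\log|KP_m:KP_n|=\log|M:K'|\le\sum_{j=m+1}^n\log|G:KN_j|.
\]
We conclude by induction, because $m^2g+(n-m)mg\le n^2g$.
\end{proof}

\section{Groups of purely exponential growth}\label{sec:full}

In this section we prove Theorem~\ref{thm:full}. In the first three statements $G$ has purely exponential growth, with $a_n\le C\lambda^n$, so that
\begin{equation}\label{eq:pole}
(1-\lambda t)^{-1}\le A(t)\le C(1-\lambda t)^{-1}\qquad(0<t<\tau).
\end{equation}

\begin{lemma}\label{lem:width}
There is $c>0$ such that $l_n\ge c\lambda^n/n$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Put $u_j=l_j\tau^j\le C$ and $S(\vartheta)=\sum_ju_j\e^{-j\vartheta}$. The product formula for $A(t)$ gives $\ln A(t)=\sum l_jt^j+O(1)$ for $t<\tau$. So \eqref{eq:pole} yields $S(\vartheta)=\ln(1/\vartheta)+O(1)$ for $0<\vartheta\le2$. In particular,
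\[
\tfrac1n\sum\nolimits_{j\le n}ju_j\le\e^2\bigl(S(1/n)-S(2/n)\bigr)=O(1).
\]
By \eqref{eq:Lcirc} we have $u_j\le Cu_n+O(\tau^{j/2})$ for $j\ge n$. Hence, uniformly for $0<\theta<1$,
\[
\ln(1/\theta)-O(1)\le S(\theta/n)-S(1/n)\le\sum_{j<n}\frac{ju_j}{n}+\sum_{j\ge n}u_j\e^{-j\theta/n}\le O(1)+\frac{Cnu_n}{\theta}.
\]
It remains to fix a sufficiently small $\theta$.
\end{proof}

Call $H\le G$ \emph{small} if $H$ is finitely generated and $A_H(\tau)<\infty$.

\begin{proposition}\label{pro:small}
If $H$ is small, then $\log|H:H\cap P_n|=O(\kappa^n)$ for some $\kappa<\lambda$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_r$ generate $H$, where $r\ge1$. Put $\Lambda=\Z_p[\![G]\!]$, with maximal ideal $\mm$, and $\Lambda_H=\Z_p[\![H]\!]$. We need two standard counts. Passing to a submodule of index $p$ in a right $\Lambda_H$-module costs at most $r$ additional generators: arrange that only one generator $g$ lies outside it, and replace $g$ by $pg$ and the $g(y_i-1)$. The same argument, with $g^p$ and $[g,y_i]$, shows that a normal subgroup of index $p^\ell$ in $H$ has $r(\ell+1)$ normal generators.

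We first bound $b(n)=\log|\Lambda_H:\Lambda_H\cap\mm^n|$. For $w\in\N$, the ideal $\mathfrak j=\Lambda_H\cap(p\Lambda+\mm^w)$ has index $p^\beta$, where $\beta=\sum_{j<w}\dim(A_H)_j=o(\lambda^w)$. Fix $w$ such that $q=1+r\beta<\lambda^w$. As a right ideal $\mathfrak j$ has $q$ generators, so its power $\mathfrak j^k$ has $q^k$ generators. It follows that
\[
\log|\Lambda_H:\mathfrak j^k|\le\beta(1+q+\dots+q^{k-1})\le q^k.
\]
For $0\le e\le n$ and $k=e+\lceil n/w\rceil$ we have $\mathfrak j^k\subseteq p^e\Lambda+\mm^n$. Multiplication by $p^i$ maps $\Omega/I^{n-i}$ onto $(p^i\Lambda+\mm^n)/(p^{i+1}\Lambda+\mm^n)$. Consequently $b(n)\le q^k+O(\lambda^{n-e})$. Take $e=\lfloor\theta n\rfloor$, where $0<\theta<1$ and $q^{\theta+1/w}<\lambda$. This gives $1+rb(n)\le C_1\kappa_1^n$ for constants $C_1\ge1$ and $1<\kappa_1<\lambda$.

Now put $h(n)=\log|H:H\cap P_n|$ and $m=\lceil n/2\rceil$. The $\Lambda$-module $P_m/P_n$ is annihilated by $\mm^{n-m}$. The image of $H\cap P_m$ in it is a $\Lambda_H$-submodule with $r(h(m)+1)$ generators. Hence
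\[
h(n)+1\le(h(m)+1)(1+rb(n-m))\le C_1\kappa_1^{n-m}(h(m)+1).
\]
Iterating, we see that $h(n)$ is at most $\kappa_1^n$ times a polynomial in~$n$.
\end{proof}

\begin{proposition}\label{pro:large}
There are small subgroups $H_1\le H_2\le\dots$ of $G$ such that the closure $K$ of their union satisfies $\log|G:KP_n|=o(\lambda^n/n)$.
\end{proposition}

\begin{proof}
Let $G$ be generated by $d$ elements. We construct small subgroups $H_k$ with at most $dp^{k-1}$ generators, and elements $z_k\in D_k$, such that $U_k=\langle H_k,z_k\rangle$ is not small. The group $H_0=1$ is small and $G$ is not. Adjoining the generators of $G$ one at a time, we find $H_1$ and~$z_1$.

Given $H_k$ and $z_k$, let $V$ be a subgroup of index $p$ in $U_k$ that contains~$H_k$. It is not small, because $B_{U_k,V}$ is a polynomial. By Schreier's method, $V$ is generated by $H_k$ together with $z_k^p$ and the $[y,z_k^i]$, where $1\le i<p$ and $y$ runs through the generators of~$H_k$. These additional elements lie in $D_{k+1}$. Adjoining them one at a time, we find $H_{k+1}$ and $z_{k+1}$. At least one of them is not used for $H_{k+1}$, so the number of generators grows at most by the factor~$p$.

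Lemma~\ref{lem:holder}, applied to $H_k\le U_k$, gives $1/A_{H_k}(\tau)\le\tau^k$. Put $\psi_k=1/A_{H_k}-1/A_{H_{k+1}}$ and $\gamma_k=\psi_k(\tau)$ for $k\ge0$. Then $0\le\gamma_k\le\tau^k$ and $\sum\gamma_k=1$. Omitting terms with $\gamma_k=0$, we see that $S=\sum\gamma_k\ln(dp^k/\gamma_k)$ is finite. Using Lemma~\ref{lem:holder} again, we obtain
\[
1-\frac1{A_K(\tau^{1+\vartheta})}=\sum_{k\ge0}\psi_k(\tau^{1+\vartheta})\ge\sum_{k\ge0}\gamma_k\Bigl(\frac{\gamma_k}{dp^k}\Bigr)^{\vartheta}\ge1-\vartheta S.
\]
By \eqref{eq:pole}, $B_{G,K}(\tau^{1+\vartheta})\le C\vartheta S/(1-\tau^\vartheta)$. Letting $\vartheta\to0$, we get $B_{G,K}(\tau)<\infty$.

Write $B_{G,K}(t)=\sum b_nt^n$. This is the Hilbert series of $A/L_KA$, so $b_n\le b_ja_{n-j}$ and $b_n\tau^n\le Cb_j\tau^j$ for $j\le n$. Averaging over $n/2\le j\le n$ shows that $c_n(K)\le b_n=o(\lambda^n/n)$. Thus $\log|G:KD_n|=o(\lambda^n/n)$, and Lemma~\ref{lem:transfer} finishes the proof.
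\end{proof}

The last ingredient is a variant of the interval theorem~\cite[Thm.~5.4]{KlThZu19}.

\begin{lemma}\label{lem:interval}
Let $G$ be an infinite finitely generated pro-$p$ group, and let $\cS\in\{\cL,\cD\}$. Suppose that $H_1\le H_2\le\dots$ have Hausdorff dimension $0$ and that the closure $K$ of their union has Hausdorff dimension~$1$. Then $\hspec^\cS(G)=[0,1]$.
\end{lemma}

\begin{proof}
Write $|X|_n=\log|XS_n:S_n|$, and let $0<\alpha<1$. Choose $n_0$ such that $|K|_n\ge\alpha|G|_n$ for all $n\ge n_0$. Call a subgroup \emph{thick} if it satisfies the same inequalities.

Let $U$ be a thick open subgroup of $K$, and let $N\ge n_0$. For large $k$, the group $X=U\cap H_k$ satisfies $XS_N=US_N$. There is $m>N$ with $|X|_m<\alpha|G|_m$, so the open subgroup $X(U\cap S_m)$ of $U$ is not thick. Descend to it from $U$ in steps of index~$p$, and let $U'$ be the last thick term. The next term violates the inequality at some~$n$, and necessarily $n>N$. Thus $|U'|_n<\alpha|G|_n+1$.

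Repeating this with $N\to\infty$ gives a descending chain of thick subgroups. By compactness its intersection $Y$ is thick. Also $|Y|_n<\alpha|G|_n+1$ for infinitely many~$n$. Hence $\hdim_G^\cS(Y)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\lambda=\max\lambda(G_i)$. Both series respect direct products. By Lemma~\ref{lem:width}, $\log|G:P_n|\ge\log|G:D_n|\ge c\lambda^n/n$ for some $c>0$ and all $n\ge2$. The factors of smaller growth rate satisfy $\log|G_i:P_n(G_i)|=o(\lambda^n/n)$, by Lemma~\ref{lem:transfer} with $K=1$.

In each of the other factors take the subgroups from Proposition~\ref{pro:large}, and let $H_k$ and $K$ be their products. For both series, $K$ has dimension~$1$, and each $H_k$ has dimension $0$ by Proposition~\ref{pro:small}. Now Lemma~\ref{lem:interval} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:raag}]
The group is a direct product, with one factor for each connected component $\Gamma$ of the complement of the defining graph. A single vertex gives $\Z_p$. Every other factor maps onto $F_2$ and so has growth rate at least~$2$; there is at least one such factor. By \cite[Sec.~1]{BaHaSc20}, the factor belonging to $\Gamma$ satisfies $1/A(t)=\sum_S(-t)^{|S|}$, where $S$ runs through the independent vertex sets of~$\Gamma$. For a connected graph this polynomial has a unique zero of smallest modulus, and that zero is simple~\cite{GoSa00,Cs13}. Hence $a_n=O(\lambda^n)$ for each factor, and Theorem~\ref{thm:full} applies.
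\end{proof}

\section{Hausdorff spectra with a gap}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. The group is a limit of finitely presented groups, each a quotient of the previous one. The initial forms of the relators are explicit and determine the growth. Their higher terms are random and force subgroups of large dimension to be open.

We use words in the letters $x<y<z$, ordered lexicographically. A \emph{Lyndon word} is a non-empty word $w$ that is smaller than all its non-empty proper suffixes. Its standard bracketing $[w]$ is a Lie polynomial, equal to $w$ plus a combination of greater words of the same length~\cite[Thm.~5.1]{Re93}. A set of words is \emph{overlap-free} if no member occurs inside another one and no non-empty proper suffix of a member is a prefix of a member. Let $F$ be the free pro-$p$ group on $x,y,z$.

\begin{definition}
A finite overlap-free set $R$ of Lyndon words is \emph{admissible} if its members begin with $x^3$ and end with $y$, and
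\[
\chi(t)=1-3t+\sum\nolimits_{w\in R}t^{|w|}
\]
takes a negative value on $(0,1/2)$. A group of \emph{type $R$} is a pro-$p$ group $\langle x,y,z\mid g_w,\ w\in R\rangle$, where each $g_w\in D_{|w|}(F)$ represents $[w]$ modulo $D_{|w|+1}(F)$.
\end{definition}

Let $G$ be of admissible type $R$. Call a word \emph{reduced} if it contains no member of~$R$. Appending a letter to a reduced word gives either a non-empty reduced word or a reduced word followed by a member of~$R$. Since $R$ is overlap-free, each of these arises exactly once. So the reduced words have generating series $1/\chi$.

By the diamond lemma~\cite{Be78}, the reduced words form a basis of the algebra $\F_p\langle x,y,z\rangle/([w]\mid w\in R)$, which maps onto~$A$. Vinberg's inequality \cite[(2.4)]{Er12} says that $\chi(t)A(t)/(1-t)\ge1/(1-t)$ coefficientwise. Multiplying by $1/\chi$, we see that the surjection is an isomorphism. Thus $A(t)=1/\chi(t)$ and $2<\lambda\le3$. Moreover, $A$ is the ordinary enveloping algebra of $L^\circ$, so it has no zero divisors.

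Fix $N\ge1$ such that all words in $R$ have length at most~$N$. If $v,w$ are reduced, then so is $vw$, provided that $v$ ends with $z^N$ or that $w$ begins with $x^N$ or~$z^N$. Hence the transition matrix of the reduced words of length $N$ is primitive. By the Perron--Frobenius theorem, $a_j\sim C\lambda^j$ for some $C>0$, with exponentially small relative error. We reserve the letter $C$ for this constant. So $\tau$ is a simple zero of $\chi$, and all other zeros have larger modulus. As $\chi$ is convex on $[0,\infty)$,
\begin{equation}\label{eq:chi}
\chi(t)\ge(1-\lambda t)/C\quad(t\ge0),\qquad\chi(\tau\e^\vartheta)\sim-\vartheta/C\quad(\vartheta\to0).
\end{equation}
Taking logarithms in $\chi(t)=\prod_j(1-t^j)^{\dim L^\circ_j}$ and using \eqref{eq:Lcirc}, we get $l_j\sim\lambda^j/j$.

The constant $C$ grows during the construction, so our estimates have to keep track of it. This is done by means of a measure on words. Let $w$ be reduced. If $v$ is reduced and $wv$ is not, then $v$ begins with a unique word $v'$ that completes a non-empty suffix of $w$ to a member of~$R$, and the rest of $v$ can be any reduced word. So the $v$ for which $wv$ is reduced have generating series
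\begin{equation}\label{eq:ext}
q_w(t)/\chi(t),\qquad\text{where } q_w(t)=1-\sum\nolimits_{v'}t^{|v'|}.
\end{equation}
Only finitely many polynomials $q_w$ occur. Put $\mu(w)=\tau^{|w|}q_w(\tau)$, the limiting proportion of long reduced words that begin with~$w$. We extend $\mu$ additively to sets of words. For reduced $v,w$ we have
\[
\tau^{|w|+N}=\mu(wz^N)\le\mu(w)\le\tau^{|w|},\qquad\mu(vw)=\tau^{|v|}\mu(w)\ \text{ if $w$ begins with $x^N$.}
\]

The \emph{leading word} of a non-zero homogeneous element of $A$ is the smallest reduced word occurring in it. Rewriting replaces words by greater ones. Hence the product of two leading words, if it is reduced, is the leading word of the product. For a graded right ideal $\rr$, let $T$ be the set of reduced words that are not leading words of elements of~$\rr$. It is closed under taking prefixes and gives a basis of $X=A/\rr$. Writing $T_s$ for its words of length $s$, we put
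\[
\xi_s=\xi_s(X)=\tau^s\dim X_s,\qquad\mu_s=\mu_s(X)=\mu(T_s).
\]
Then $\mu_{s+1}\le\mu_s\le\xi_s$.

\begin{lemma}\label{lem:compare}
We have $\lim\xi_s=C\lim\mu_s$. If $k$ is large enough in terms of $R$, then for all $X$ and all $i\ge0$,
\[
\xi_{i+k}\le2C\mu_i\qquad\text{and}\qquad\mu_{i+k}\le\frac{10}{Ck}\sum_{s=i}^{i+k}\xi_s.
\]
\end{lemma}

\begin{proof}
Let $\theta>0$. By \eqref{eq:ext}, for all large $j$ every reduced word $w$ has $C\mu(w)\lambda^{|w|+j}$ reduced extensions by $j$ letters, up to a factor in $[1-\theta,1+\theta]$. Those extensions of words in $T_s$ that are not in $T_{s+j}$ have measure $\mu_s-\mu_{s+j}$. Thus
\[
(1-\theta)C\mu_s-\lambda^N(\mu_s-\mu_{s+j})\le\xi_{s+j}\le(1+\theta)C\mu_s .
\]
This gives the first two claims. For the last one, fix $j$ for $\theta=1/2$ and let $k\ge8j\lambda^N$. Put $S=\sum_{s=i}^{i+k}\xi_s$ and $s_0=i+\lfloor k/2\rfloor$, so that $\mu_{s_0}\le2S/k$. Summing the left inequality over $s_0\le s\le i+k-j$ yields
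\[
S\ge Ck\mu_{i+k}/8-j\lambda^N\mu_{s_0}\ge Ck\mu_{i+k}/8-S/4.\qedhere
\]
\end{proof}

Call a non-zero homogeneous element of $A$ \emph{good} if its leading word begins with $x^N$ and contains~$z^N$. The \emph{weight} of a finite set of homogeneous elements $a$ is $\sum\tau^{\deg a}$.

\begin{lemma}\label{lem:greedy}
For every good $u\in A$ there is a constant $K$ with the following property. Let $X=A/\rr$ be as above, and let $Y=\bigoplus_{s=i}^{i'}Y_s$ be a graded subspace of~$A$. Then there is a finite set $\cA\subseteq Yu$ of homogeneous elements, of weight at most $2\mu_i(X)$, such that the image $Y'$ of $Y$ in $X'=A/(\rr+\cA A)$ satisfies $Y'(\tau)\le K\mu_i(X)$.
\end{lemma}

\begin{proof}
Let $v$ be a prefix of the leading word of $u$ that ends with~$z^N$. Write $u=vb+u'$, where $b\ne0$ and the words in $u'$ have prefixes of length $|v|$ greater than~$v$. For homogeneous $c\ne0$ we have $bc\ne0$, so $uc$ has a leading word that begins with~$v$. Since $uA$ is free, Lemma~\ref{lem:compare} gives $\lim\mu_s(A/uA)=1-\tau^{\deg u}$. So for some $j$ the set $W$ of leading words of $(uA)_j$ satisfies $\mu(W)\ge\tau^{\deg u}/2$. All its members begin with~$x^N$.

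Start with $\cA=\varnothing$. Let $\rr'=\rr+\cA A$ be the current ideal and $T'$ its set of basis words. For $s=i,\dots,i'$ in turn, repeat the following step as long as possible. If $g\in Y_s$ and an element of $g+\rr'_s$ has a leading word $w$ with $wW\subseteq T'$, add $gu$ to~$\cA$.

This step removes $wW$ from $T'$, and $\mu(wW)\ge\tau^{\deg gu}/2$. The words in these sets $wW$ extend words of~$T_i$. None of them is a prefix of another, because their lengths do not decrease and $T'$ is closed under prefixes. Their total measure is therefore at most $\mu_i(X)$, which bounds the weight of~$\cA$.

At the end, $\dim Y'_s$ is the number of $w\in T'_s$ that are leading words of elements of $Y_s+\rr'_s$. The space $\rr'_s$ has not changed since round $s$ began. So each such $w$ has an extension in $wW\smallsetminus T'$, of measure at least $\tau^{s+j+N}$. Hence
\[
\tau^s\dim Y'_s\le\lambda^{j+N}\bigl(\mu_s(X')-\mu_{s+j}(X')\bigr).
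\]
Summing over $s$ gives the claim with $K=j\lambda^{j+N}$.
\end{proof}

We come to the main estimate. It concerns subgroups $H$ with
\begin{equation}\label{eq:dense}
c_j(H)\le\delta\lambda^j/j\qquad\text{for all }j\ge n_0.
\end{equation}
For a large parameter $n$, the number of new relators of degree $j$ will be
\[
r_j=\Bigl\lceil\frac{\lambda^j\e^{-3j/n}}{4Cn^2}\Bigr\rceil .
\]

\begin{proposition}\label{pro:key}
There is an absolute constant $\delta\in(0,1/4)$ such that the following holds whenever $n$ is large enough in terms of $G$, $R$ and~$n_0$. Let $D_n\le H\le G$ satisfy~\eqref{eq:dense}. Let $m,k$ be integers with $m\ge n/2$ and $19k\le m\le21k$. Let $\hh$ be the ordinary Lie subalgebra generated by the components of $L_H$ of degree at most~$8k$. Then every proper graded right ideal $\rr$ of $A$ satisfies
\[
\dim\bigl(L/(\hh+\rr L)\bigr)_m\le\frac12\sum_{s=0}^kr_{m-1-s}\dim(A/\rr)_s.
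\]
\end{proposition}

\begin{proof}
In this proof all constants implied by $O(\cdot)$ are absolute, and $n$ is large in terms of $G,R,n_0,\delta$. Put
\[
X=A/\rr,\qquad\Sigma=\sum\nolimits_{s\le k}\xi_s(X)\ge1,\qquad\nu=\frac{\Sigma}{Cm},\qquad\eta=\delta\e^{-3m/n},\qquad i=m-8k.
\]
Lemma~\ref{lem:compare} gives $\mu_{\lfloor k/2\rfloor}(X)=O(\nu)$, and then $\xi_s(X)=O(\Sigma/m)$ for $s\ge k$. Hence
\begin{equation}\label{eq:X}
\mu_i(X)=O(\nu),\qquad\sum\nolimits_{s\le m}\xi_s(X)=O(\Sigma).
\end{equation}
Let $A'$ be the subalgebra of $A$ generated by $\hh$. We shall find sets $\cA\subseteq A'$ and $\cB\subseteq A$ such that $\rr+\cA A+\cB A$ contains $A_s$ for some $s<m$. As $A'\hh\subseteq\hh$, \eqref{eq:Lcirc} then bounds the dimension in question by
\begin{equation}\label{eq:three}
\dim L_m/L^\circ_m+\sum_{a\in\cA}\dim(L/\hh)_{m-\deg a}+\sum_{b\in\cB}l_{m-\deg b}.
\end{equation}

\smallskip\noindent\textsl{Step 1: cyclic modules.}
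Let $B=B_{G,H}$ and $t_1=\tau\e^{63/n}$. We have $c_j(H)=0$ for $j\ge n$. So \eqref{eq:dense} and the product formula give
\[
\ln B(\tau)\le2\sum_{j<n}c_j(H)\tau^j\le\tfrac23\ln n,\qquad
\ln\frac{B(t_1)}{B(\tau)}\le\frac{63}{n}\sum_{j<n}\frac{jc_j(H)t_1^j}{1-t_1^j}=O(\delta).
\]
Let $Z$ be a graded quotient of $A/\hh A$, and write $\zeta_j=\xi_j(Z)$. Its truncations in degrees at most $8k$ are quotients of $A/L_HA$. In particular,
\begin{equation}\label{eq:short}
\sum\nolimits_{j\le4k}\zeta_j\le n^{2/3}.
\end{equation}
Lemma~\ref{lem:mono}, applied to the truncation in degree $2k$, shows that
\[
\sum\nolimits_{j\le2k}\zeta_j(\e^{63j/n}-1)=O(\delta)\sum\nolimits_{j\le2k}\zeta_j .
\]
For $j\ge k$ we have $\e^{63j/n}-1\ge\e^{3m/n}/2$. Together with Lemma~\ref{lem:compare} this gives
\begin{equation}\label{eq:long}
\zeta_s\le2C\mu_{2k}(Z)\le\frac{20}{k}\sum_{j=k}^{2k}\zeta_j=O(\eta/k)\sum_{j\le2k}\zeta_j\qquad\text{for }s\ge3k.
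\end{equation}

\smallskip\noindent\textsl{Step 2: the set $\cA$.}
We first find a good element in~$L_H$. The words of length $j$ all of whose powers are reduced are counted by the trace of the $j$th power of the transition matrix, which is asymptotic to~$\lambda^j$. Only $o(\lambda^j)$ of them are proper powers. Only $o(\lambda^j)$ of them omit $x^N$ or $z^N$ when read cyclically, since proper principal submatrices have smaller spectral radius. Passing to smallest rotations, we get $(1+o(1))\lambda^j/j$ reduced Lyndon words that begin with $x^N$ and contain~$z^N$. Their bracketings are linearly independent in $L_j$, and all non-zero elements of their span are good. By \eqref{eq:dense}, $L_H$ thus contains a good element $u$ whose degree depends only on $R$ and~$n_0$. There are finitely many possibilities for $u$. So we may assume that $\deg u\le k$, and use one constant $K$ in Lemma~\ref{lem:greedy}.

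Put $Y=\bigoplus_{s=i}^{i+4k}A'_s$. If $3k\ge n$, let $\cA$ be a homogeneous basis of~$Y$. If $3k<n$, obtain $\cA$ from Lemma~\ref{lem:greedy}. In both cases $\cA\subseteq A'$ and $3k\le m-\deg a\le8k$ for $a\in\cA$. In these degrees $\hh$ agrees with~$L_H$. In the first case the second term of \eqref{eq:three} is therefore zero. In the second case $m\le7n$, so $\delta=O(\eta)$, and $\cA$ has weight $O(\nu)$. Then \eqref{eq:dense} shows that this term is $O(\eta\nu\lambda^m/m)$.

Let $X'=A/(\rr+\cA A)$. The image $Y'$ of $Y$ in $X'$ is zero in the first case, and $Y'(\tau)=O(K\nu)$ in the second. Since $n$ is large, in both cases
\begin{equation}\label{eq:Y}
n^{2/3}\,Y'(\tau)\le\eta\Sigma.
\end{equation}

\smallskip\noindent\textsl{Step 3: the module $X'$.}
Let $g_1,g_2,\dots$ be a homogeneous basis of the image of $A'$ in $X'$, ordered by degree. The submodules $\sum_{j\ge\ell}g_jA$ filter~$X'$. The $\ell$th factor is a quotient $Z_\ell$ of $A/\hh A$, shifted by $d_\ell=\deg g_\ell$. Thus
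\[
\xi_s(X')=\sum\nolimits_{d_\ell\le s}\tau^{d_\ell}\xi_{s-d_\ell}(Z_\ell).
\]
Sum this over $i+3k\le s\le i+4k$. By \eqref{eq:long} and \eqref{eq:X}, the factors with $d_\ell<i$ contribute
\[
O(\eta)\sum_{d_\ell<i}\ \sum_{j\le2k}\tau^{d_\ell}\xi_j(Z_\ell)=O(\eta)\sum_{s\le m}\xi_s(X')=O(\eta\Sigma).
\]
By \eqref{eq:short} and \eqref{eq:Y}, the others contribute at most $\eta\Sigma$. Lemma~\ref{lem:compare} now yields $\mu_{i+4k}(X')=O(\eta\nu)$.

\smallskip\noindent\textsl{Step 4: the set $\cB$.}
Apply Lemma~\ref{lem:greedy} to $X'$ and $\bigoplus_{s=i+4k}^{i+5k}A_s$. We get a set $\cB_0$ of weight $O(\eta\nu)$ and a quotient $X''$ of~$X'$. As $k\ge K$, some $s$ in this range satisfies $\xi_s(X'')\le\mu_{i+4k}(X')$. Let $\cB$ consist of $\cB_0$ and the basis words of~$X''_s$. Then $\rr+\cA A+\cB A\supseteq A_s$, the weight of $\cB$ is $O(\eta\nu)$, and $2k\le m-\deg b\le4k$ for $b\in\cB$.

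Since $l_j\sim\lambda^j/j$, the third term of \eqref{eq:three} is $O(\eta\nu\lambda^m/m)$. By \eqref{eq:Lcirc} the same bound holds for the first term. So \eqref{eq:three} is
\[
O(\delta)\cdot\lambda^m\e^{-3m/n}\Sigma/(Cn^2).
\]
The right-hand side in the proposition is at least $\lambda^m\e^{-3m/n}\Sigma/(24Cn^2)$. Hence every sufficiently small absolute constant $\delta$ will do.
\end{proof}

We fix this $\delta$. Next we provide the leading words of the new relators.

\begin{lemma}\label{lem:words}
There are arbitrarily large $n$ such that, for every $n'\ge n$, we can enlarge $R$ to an admissible set $R^*$ by adding exactly $r_j$ words of each length $j\in[n/2,n']$. The constants belonging to $R^*$ satisfy $\lambda\e^{-1/n}\le\lambda^*\le\lambda$ and $C^*\le3C$.
\end{lemma}

\begin{proof}
Let $a$ be large, and put $q=q_{x^N}$ and $\sigma=\tau^a(1-\tau)q(\tau)$. Let $n=\lceil1/(C\sigma)\rceil$, and choose $b$ with $\sigma/3\le\tau^b\le\sigma$. As $a\to\infty$, the difference $b-a$ stays bounded and $a/n\to0$. Put $\omega=z^{b-N}y^N$, so that $R\cup\{\omega\}$ is overlap-free.

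Let $V$ be the set of reduced words that omit $\omega$ and contain $x^a$ exactly once, as a prefix. For $v\in V$, the word $v\omega$ is reduced, and it contains $x^a$ only at the beginning and $\omega$ only at the end. So it is a Lyndon word, and $V\omega$ is overlap-free. These words begin with $x^N$ and end with $y^N$, so $R\cup V\omega$ is overlap-free too.

By \eqref{eq:ext} for $R\cup\{\omega\}$, the reduced words that omit $\omega$ and begin with $x^a$ have generating series $f=t^aq/(\chi+t^b)$. Cut such a word in front of the last occurrence of~$x^a$. The second piece is an arbitrary member of~$V$. The first piece is either an arbitrary word counted by $f$ or a power $x^i$ with $0\le i<a$. Thus $f=\bigl(f+\frac{1-t^a}{1-t}\bigr)V(t)$, and $V\omega$ has generating series
\[
\frac{t^{a+b}\,\tilde q(t)}{\chi(t)+t^b+t^a\tilde q(t)},\qquad\text{where }\tilde q(t)=\frac{(1-t)q(t)}{1-t^a}.
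\]
Fix a closed disc about $0$, of radius between $\tau$ and $1$, in which $\tau$ is the only zero of~$\chi$. On this disc the denominator tends uniformly to $\chi$. By Rouch\'e's theorem it has just one zero there, which is simple. By \eqref{eq:chi} the denominator changes sign between $\tau$ and $\tau\e^{3/n}$, so this zero is $\tau\e^\vartheta$ with $0<\vartheta<3/n$. By the residue theorem, the number of words of length $j$ in $V\omega$ is
\[
(1+o(1))\,C\sigma\tau^b\lambda^j\e^{-\vartheta j}\ge\bigl(\tfrac13+o(1)\bigr)\lambda^j\e^{-3j/n}/(Cn^2)\ge r_j,
\]
uniformly for $j\ge n/2$. We select the required words from $V\omega$.

At $t_1=\tau\e^{1/n}<1/2$ we have $\sum_{j\ge n/2}r_jt_1^j\le1/(4Cn)$. So \eqref{eq:chi} gives $\chi^*(t_1)\le-1/(2Cn)$. Hence $R^*$ is admissible and $\lambda\e^{-1/n}\le\lambda^*\le\lambda$. Finally, \eqref{eq:chi} for $R^*$ gives $\chi^*(t_1)\ge(1-\e^{1/n})/C^*$, whence $C^*\le3C$.
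\end{proof}

We can now carry out one stage of the construction.

\begin{proposition}\label{pro:step}
Let $G$ be of admissible type $R$, and let $n_0\in\N$. For arbitrarily large $n$ there is a normal subgroup $M\le D_{\lceil n/2\rceil}$ of $G$ such that
\begin{enumerate}
\item $G/M$ is of admissible type, with $\lambda\e^{-1/n}\le\lambda^*\le\lambda$ and $C^*\le3C$;
\item every subgroup $H\supseteq M$ of $G$ that satisfies \eqref{eq:dense} contains $D_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a large $n$ as in Lemma~\ref{lem:words}. Choose $n'\ge n$ such that $D_{n'+1}$ lies in the Frattini subgroup of $D_n$, and form~$R^*$. For the new words $w$, choose the relators $g_w$ independently, according to Haar measure on the coset of $D_{|w|+1}(F)$ given by~$[w]$. Let $M$ be the normal closure of their images in~$G$. Then (1) holds.

Suppose that $H$ violates (2). By the choice of $n'$, there is a least $m\in[n,n']$ with $c_m(H)\ne0$. We show that, for fixed $m$, such an $H$ exists with probability at most~$p^{-m}$. Summing over $m$ then proves the proposition.

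Put $k=\lfloor m/20\rfloor$. The elementary abelian group $E=D_{m-2k}/D_{m+1}$ is a left $\Omega$-module under conjugation. It has submodules $E_j=D_{m+1-j}/D_{m+1}$, and the induced action of $A$ on their successive quotients is the adjoint action. We attach three objects to~$H$.

First, choose a list of elements of $H$ representing a homogeneous basis of $L_H$ in degrees at most~$8k$. Let $\hh$ be the Lie subalgebra generated by this basis. Proposition~\ref{pro:key} applies to $\hh$, through the subgroup $HD_m\supseteq D_n$. Let $E'\subseteq E$ be spanned by the iterated commutators of the listed elements in which the degrees of the entries add up to at least $m-2k$. Then $E'\cap E_j$ maps onto a subspace of $L_{m+1-j}$ containing $\hh_{m+1-j}$. Both $\hh$ and $E'$ depend only on the list modulo $D_{10k+1}$.

Second, as $c_m(H)\ne0$, there is a linear form $f$ on $E$ that vanishes on the image of $H\cap D_{m-2k}$ but not on~$E_1$. In particular, $f$ vanishes on $E'$. It also vanishes on the submodules generated by the new relators with degrees in $[m-2k,m-1]$.

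Third, let $J^j=\{a\in\Omega\mid f(aE_j)=0\}$ for $0\le j\le2k$, and let $J^j=J^{2k}$ for $j>2k$. This is a descending chain of right ideals with $J^0=\Omega$, $J^1=I$ and $J^jI\subseteq J^{j+1}$.

From now on implied constants may depend on $G$. The list has $O(\lambda^{8k})$ members, we have $\log|G:D_{10k+1}|=O(\lambda^{10k})$, and every $J^j$ contains $I^{2k}$. So there are at most $p^{O(\lambda^{18k})}$ possibilities for $\hh$, $E'$ and the chain. Fix one of them, and put
\[
Q=\sum_{j=1}^{2k}r_{m-j}\dim\Omega/J^j\ \ge\ r_{m-1}.
\]
The image of a new relator of degree $m-j$ is uniformly distributed on a coset of~$E_j$. Hence a fixed form $f$ with the given chain vanishes on the submodule generated by this image with probability at most $p^{-\dim\Omega/J^j}$. By independence, it vanishes on all these submodules with probability at most~$p^{-Q}$.

It remains to count the possible forms. They lie in the space $\Psi$ of all linear forms on $E$ that vanish on $E'$ and on $J^jE_j$ for $1\le j\le2k$. Let $\rr_e$ be as in \eqref{eq:chain}, and let $\rr'_e$ be the right ideal generated by its components of degree at most~$k$. For $e\ge1$ this ideal is proper. For $1\le e\le k$, a member of $\Psi$ that vanishes on $E_{e-1}$ induces a form on $E_e/E_{e-1}=L_{m+1-e}$ that vanishes on $(\hh+\rr'_eL)_{m+1-e}$. Proposition~\ref{pro:key}, applied in the degrees $m+1-e$, and \eqref{eq:chain} give
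\[
\dim\Psi\le\dim E/E_k+\frac12\sum_{e=1}^k\sum_{s=0}^kr_{m-e-s}\dim(A/\rr_e)_s\le O(\lambda^{m-k})+Q/2.
\]
Since $18k\le m-k$, the probability that $H$ exists is at most
\[
p^{\,O(\lambda^{m-k})-r_{m-1}/2}.
\]
For large $n$ this is at most $p^{-m}$ for all $m\ge n$, by the definition of $r_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\varepsilon=\delta/5$. The group $G_1=F$ has admissible type~$\varnothing$. Suppose that $G_i$ has been constructed, with constants $\lambda_i$ and~$C_i$. From Lemma~\ref{lem:transfer}, the formula $l_j\sim\lambda_i^j/j$ and the inequality $\lambda_i^2/(\lambda_i-1)^2<4$ we obtain $m_i\ge i$ such that
\begin{equation}\label{eq:five}
\log|G_i:P_{j+1}(G_i)|\le5\lambda_i^j/j\qquad\text{for all }j\ge m_i.
\end{equation}
Apply Proposition~\ref{pro:step} with $n_0=m_i$ to obtain $G_{i+1}=G_i/M_i$. Choose its parameter $n=n_i\ge10$ so large that $\varphi(j)\ge9^{i+1}$ for all $j\ge n_i$, and that $n_i\ge2n_{i-1}$ if $i>1$. Let $G$ be the quotient of $F$ by all the relators together.

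We verify (1). The $\lambda_i$ decrease to a limit $\lambda$, and $\lambda_i\le\lambda\e^{2/n_i}$. In particular, $\lambda\ge3\e^{-1/5}>2$. We have $a_j(G)\le a_j(G_i)$, with equality when $i$ is large in terms of~$j$. Hence $\lambda(G)=\lambda$.

Fix $i$, and put $u_j=a_j(G_i)\lambda_i^{-j}$. Evaluating \eqref{eq:chi} at $\lambda_it=j/(j+1)$ gives $\sum_{s\le j}u_s\le\e C_i(j+1)$. Submultiplicativity gives $2\sqrt{u_j}\le u_s+u_{j-s}$. Averaging over $s$, we get $u_j\le(\e C_i)^2\le\e^29^i$. For $i>1$ and $n_{i-1}\le j\le n_i$ it follows that
\[
a_j(G)\le\e^29^i\lambda_i^j\le\e^4\varphi(j)\lambda^j.
\]

To verify (2), let $H\le G$ have Hausdorff dimension greater than $1-\varepsilon$ for $\cL$ or for~$\cD$. In either case
\[
\log|G:HD_{j+1}(G)|\le\varepsilon\log|G:P_{j+1}(G)|\qquad\text{for all large }j.
\]
For large $i$, \eqref{eq:five} shows that the preimage of $H$ in $G_i$ satisfies \eqref{eq:dense} with $n_0=m_i$. This preimage contains $M_i$, and so it contains $D_{n_i}(G_i)$. Thus $H$ is open.

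Finally, consider the words $x^2yv$, where $v$ is a product of the words $y,z,xy,xz$. They are Lyndon words, and they are reduced at every stage because they omit~$x^3$. Their bracketings show that $\log|G:D_n(G)|$ grows at least like $(1+\sqrt3)^n$. On the other hand, $\log|F_2:P_n(F_2)|=O(2^n)$ by Lemma~\ref{lem:transfer}. So, for both series, a subgroup of $G\times F_2$ has the same Hausdorff dimension as its projection to~$G$. The two groups therefore have the same spectra, and by (2) these are disjoint from $(1-\varepsilon,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab94} A.\,G.~Abercrombie, Subgroups and subrings of profinite rings, \textit{Math.\ Proc.\ Camb.\ Phil.\ Soc.} \textbf{116} (1994), 209--222.

\bibitem{An82} D.\,J.~Anick, Non-commutative graded algebras and their Hilbert series, \textit{J.\ Algebra} \textbf{78} (1982), 120--140.

\bibitem{BaSh97} Y.~Barnea and A.~Shalev, Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras, \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{349} (1997), 5073--5091.

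\bibitem{BaHaSc20} L.~Bartholdi, H.~H\"arer and T.~Schick, Right angled Artin groups and partial commutation, old and new, \textit{Enseign.\ Math.} \textbf{66} (2020), 33--61.

\bibitem{Be78} G.\,M.~Bergman, The diamond lemma for ring theory, \textit{Adv.\ Math.} \textbf{29} (1978), 178--218.

\bibitem{BoSm14} M.~Boij and G.\,G.~Smith, Cones of Hilbert functions, arXiv:1404.7341.

\bibitem{Cs13} P.~Csikv\'ari, Note on the smallest root of the independence polynomial, \textit{Combin.\ Probab.\ Comput.} \textbf{22} (2013), 1--8.

\bibitem{DDMS99} J.\,D.~Dixon, M.\,P.\,F.~du~Sautoy, A.~Mann and D.~Segal, \textit{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{Er12} M.~Ershov, Golod--Shafarevich groups: a survey, \textit{Internat.\ J.\ Algebra Comput.} \textbf{22} (2012), 1230001.

\bibitem{ErJZ13} M.~Ershov and A.~Jaikin-Zapirain, Groups of positive weighted deficiency and their applications, \textit{J.\ Reine Angew.\ Math.} \textbf{677} (2013), 71--134.

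\bibitem{GaGaKl20} O.~Garaialde Oca\~na, A.~Garrido and B.~Klopsch, Pro-$p$ groups of positive rank gradient and Hausdorff dimension, \textit{J.\ London Math.\ Soc.} \textbf{101} (2020), 1008--1040.

\bibitem{GoSa00} M.~Goldwurm and M.~Santini, Clique polynomials have a unique root of smallest modulus, \textit{Inform.\ Process.\ Lett.} \textbf{75} (2000), 127--132.

\bibitem{HeKlTh25} I.~de las Heras, B.~Klopsch and A.~Thillaisundaram, On the Hausdorff spectra of free pro-$p$ groups and certain $p$-adic analytic groups, arXiv:2505.16417.

\bibitem{KlThZu19} B.~Klopsch, A.~Thillaisundaram and A.~Zugadi-Reizabal, Hausdorff dimensions in $p$-adic analytic groups, \textit{Israel J.\ Math.} \textbf{231} (2019), 1--23.

\bibitem{La06} J.~Labute, Mild pro-$p$-groups and Galois groups of $p$-extensions of $\mathbb{Q}$, \textit{J.\ Reine Angew.\ Math.} \textbf{596} (2006), 155--182.

\bibitem{Qu68} D.\,G.~Quillen, On the associated graded ring of a group ring, \textit{J.\ Algebra} \textbf{10} (1968), 411--418.

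\bibitem{Re93} C.~Reutenauer, \textit{Free Lie algebras}, Oxford University Press, New York, 1993.

\end{thebibliography}

\end{document}
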